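\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title{The Price of Constant Stretch in Hopsets and Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How small can the hopbound of a hopset, or the additive stretch of a spanner, be made with multiplicative stretch $\alpha$ and about $n^{1+1/k}$ edges? Denote this quantity by $\beta$. For constant $\alpha$, girth arguments give $\beta=\Omega(k)$, and the constructions of \cite{BP20,NS22} give $\beta=k^{1+O(1/\log\alpha)}$.

We show that the exponent of $k$ is strictly larger than $1$ for every constant stretch, and we determine its excess over $1$ up to a factor of $O(\log\alpha)$. For fixed $\alpha\ge5$, large $k$, and size $\tilde O(n^{1+1/k})$, the optimal $\beta$ for hopsets, spanners and emulators satisfies
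\[k^{1+\Omega(1/(\alpha\log\alpha))}\;\le\;\beta\;\le\;k^{1+O(1/\alpha)}~.\]
In particular, $(O(1),k^{1+o(1)})$-hopsets and spanners of this size do not exist. The lower bound is unconditional, holds in unweighted graphs, and extends down to near-linear size.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be an undirected graph on $n$ vertices. A set $H$ of new edges, each weighted by the distance between its ends, is an \emph{$(\alpha,\beta)$-hopset} if all $u,v\in V$ satisfy
\[d^{(\beta)}_{G\cup H}(u,v)\le\alpha\cdot d_G(u,v)~,\]
where $d^{(\beta)}$ is the least weight of a path with at most $\beta$ edges. For unweighted $G$, a weighted graph $H$ on $V$ is an \emph{$(\alpha,\beta)$-emulator} if all $u,v\in V$ satisfy
\[d_G(u,v)\le d_H(u,v)\le\alpha\cdot d_G(u,v)+\beta~.\]
An emulator that is a subgraph of $G$ is a \emph{spanner}. The basic problem for all three objects is to find the pairs $(\alpha,\beta)$ that are attainable with about $n^{1+1/k}$ edges. Throughout, $k\le\log n$, and $\log$ has base $2$.

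\paragraph{Multiplicative Stretch.}
Stretch $2k-1$ is attainable by spanners with $\beta=0$ \cite{ADD93} and by hopsets with $\beta=2$ \cite{TZ05}. Dense graphs of high girth show that spanners need $\alpha+\beta=\Omega(k)$. Neiman and Shabat \cite{NS22} used such graphs to prove that hopsets need $\alpha\beta=\Omega(k)$, and Kadria and Roditty \cite{KR26} sharpened the constants in this bound.

\paragraph{Nearly Additive Stretch.}
For $\alpha=1+\epsilon$ one can achieve $\beta=O(\log k/\epsilon)^{\log k}$, both for spanners and emulators \cite{EP04,TZ06} and for hopsets \cite{EN16,HP19}. Abboud, Bodwin and Pettie \cite{ABP18} proved a lower bound of the form $\Omega(1/(\epsilon\log k))^{\log k-O(1)}$. It gives nothing once $\epsilon\ge1/\log k$, so it does not apply to a fixed stretch as $k$ grows.

\paragraph{Hybrid Stretch.}
Ben-Levy and Parter \cite{BP20} showed that a large constant stretch brings $\beta$ close to linear in $k$. The framework of \cite{NS22} gives $\beta=k^{1+O(1/\log\alpha)}$ for all three objects. That work also proves that its hopsets cannot beat $\Omega(k^{1+1/(2\log\alpha)}/\alpha^2)$, and it leaves open whether some other method yields $(O(1),O(k))$-hopsets. Chechik and Lifshitz \cite{CL26} recently built $(O(\log k),O(k))$-spanners. They list $(O(1),O(k))$-spanners as the conjectured optimum, and point out that the published lower bounds do not exclude even $(1+\epsilon,O_\epsilon(k))$-spanners.

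\subsection{Our Results}

Our main result (Theorem~\ref{thm:lower}) is that a polynomial loss over $k$ is unavoidable. For every fixed $\alpha\ge2$ and all large $k\le\log n$, there is an unweighted graph on which every $(\alpha,\beta)$-hopset, emulator or spanner with at most $n^{1+1/k}\log^{10}n$ edges has
\[\beta\ge k^{1+c/(\alpha\log\alpha)}~,\]
where $c>0$ is an absolute constant. Thus constant stretch is incompatible with $\beta=O(k)$, and even with $\beta=k^{1+o(1)}$. Taking $k=\log n$, near-linear size and constant stretch require $\beta=(\log n)^{1+\Omega(1)}$.

We complement this with constructions that have $\beta=O(k^{1+12/(\alpha-3)})$ for $\alpha\ge5$ (Theorem~\ref{thm:upper}). For large constant $\alpha$ this is below the barrier of \cite{NS22}. Table~\ref{table} compares the bounds. A factor of $O(\log\alpha)$ in the excess exponent remains open.

\begin{table}[ht]
\centering
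\begin{tabular}{|l|l|l|}
\hline
 & Lower bound on $\beta$ & Upper bound on $\beta$\\ \hline
Previous work \cite{BP20,NS22} & $\Omega(k)$ & $k^{1+O(1/\log\alpha)}$\\ \hline
This paper & $k^{1+\Omega(1/(\alpha\log\alpha))}$ & $k^{1+O(1/\alpha)}$\\ \hline
\end{tabular}
\caption{Hopsets, emulators and spanners of size $\tilde O(n^{1+1/k})$, for fixed $\alpha\ge5$ and large $k$.}\label{table}
\end{table}

\subsection{Our Techniques}

As in \cite{AB17,ABP18}, the hard graph is a union of many designated paths. We need every detour around a part of such a path to be $4\alpha$ times longer than that part. We sample the paths at random from a family of \emph{lines} in a large layered graph. A segment of length $q$ has no short detour if its far end is spread over many more vertices than a ball of radius $4\alpha q$ contains. In an ordinary random graph the logarithms of both quantities grow linearly with $q$, and the graph is exhausted at $q\approx k$. To go further, both growth rates must decay with the scale.

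\paragraph{Slowing down the lines.}
The layered graph is a tower of lifts. Each level multiplies the scale by $B=\mathrm{poly}(\alpha)$, and imposes parity equations that remove a fraction $\delta=\Theta(1/\alpha)$ of the freedom of a line.

\paragraph{Slowing down the balls.}
A level stores the choices made by a walk in \emph{lamps}, whose addresses are given by \emph{clocks}. The directions of the clocks are determined by a \emph{tag}. Along a line the tags are periodic, so the clocks sweep over all the lamps. Along a walk with changing tags the clocks diffuse and reach few lamps, so most of its choices are forgotten. This link between range and entropy is familiar from lamplighter groups \cite{KV83,Ers03}.

The tag of the next level is a checksum of the parity equations and of the current tags. A walk that wants to keep this tag must satisfy the same equations as a line, and must pay extra for each change in the current tags. As a result the two growth rates shrink by \emph{exactly} the same factor $1-\delta$. This is essential, since any fixed loss in their ratio would compound over the levels. We count walks by first-moment covers, in the spirit of \cite{Tal10}.

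\paragraph{The upper bound.}
We use the top-down pruning hierarchy of \cite{CL26} and the jumping analysis of \cite{NS22}. Only the choice of radii and the adaptation to weighted hopsets are new.

\subsection{Organization}

Section~\ref{sec:graph} builds the tower, and Section~\ref{sec:count} bounds the growth of its balls. Section~\ref{sec:lower} derives the lower bound. Section~\ref{sec:upper} gives the upper bound and can be read independently.

\section{Lower Bound Graph Construction}\label{sec:graph}

\subsection{Parameters}

Fix $\alpha\ge2$ and an integer $h\ge1$. Let $A$ be the smallest power of $2$ with $A\ge2^{30}\alpha$, and set
\[K=A^2,\qquad R=3K^8,\qquad B=KR,\qquad\delta=2^{-24}/A,\qquad W_j=B^j,\qquad L=W_h~.\]
Fix an integer $\lambda\ge\log(2L)$, and let $D=2^\lambda$. For $0\le j\le h$ define
\[\Theta_j=2^{24}\lambda\big((1-\delta)B\big)^j,\quad\theta_j=\frac{\Theta_j}{W_j},\quad M_j=A\Theta_j,\quad b_j=2^{-14}\Theta_j,\quad\tau_j=2^{-7}\Theta_j+\lambda~.\]
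The numbers $M_j$, $\delta M_j$ and $b_j$ are integers. Informally, over a distance $W_j$ a line has $M_j$ bits of freedom, while a ball gains only $\Theta_j$ bits.

When $j$ is fixed we omit it, and mark the parameters of level $j+1$ by a prime. Let $N=M'/K=(1-\delta)RM$. The definitions give
\begin{equation}\label{eq:scale}
\theta'=(1-\delta)\theta,\qquad M'=(1-\delta)BM,\qquad b'=(1-\delta)Bb,\qquad\delta M=2^{-10}b~.
\end{equation}
Since $B=3A^{18}$ and $A\ge2^{31}$, we also have
\begin{equation}\label{eq:small}
\lambda\le\Theta\le M\le b'/100,\qquad 200N\le N\log B\le b'/100~.
\end{equation}

\subsection{The Tower of Lifts}

We build multigraphs $G_0,\dots,G_h$. Each has layers $0,\dots,L$, and its edges join consecutive layers. Every layer of $G_j$ has the same number $n_j$ of vertices. A path is \emph{monotone} if it meets each layer at most once. A \emph{$j$-boundary} is a layer divisible by $W_j$. The \emph{$j$-window} $i$ is the set of edges between layers $iW_j$ and $(i+1)W_j$.

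Each edge of $G_j$ carries a \emph{message} $(w,u)$, made of \emph{data} $w\in\mathbb F_2^{M_j}$ and a \emph{tag} $u\in\mathbb F_2^{U_j}$. Here $U_0=0$ and $U'=B(3b+\delta M)\le4b'$. Some of the monotone paths from layer $0$ to layer $L$ are called \emph{lines}.

The graph $G_0$ has one vertex per layer. Consecutive vertices are joined by one edge for each $w\in\mathbb F_2^{M_0}$, and every monotone path from layer $0$ to layer $L$ is a line.

Suppose that $G_j$ is defined. A vertex of $G_{j+1}$ is a vertex of $G_j$ together with values for the following \emph{registers}.
\begin{enumerate}
\item There are $N$ \emph{clocks} $z_\nu\in\mathbb Z_{B/3}$, divided into $R$ groups of size $(1-\delta)M$.
\item There are three \emph{buffers}, indexed modulo $3$. The data part of a buffer has $M'$ bits called \emph{lamps}, $K$ for each clock. Its tag part has $B$ \emph{check cells} of $3b$ bits each and $B$ \emph{parity cells} of $\delta M$ bits each.
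\end{enumerate}
For $i\ge0$, ``cell $i$'' means cell number $i\bmod B$ of buffer $\lfloor i/B\rfloor$. Let $i^*$ be the index with $|i-i^*|=B/2$ and $\lfloor i^*/B\rfloor=\lfloor i/B\rfloor$. Split data as $w=(\tilde w,\hat w)$, where $\hat w$ has $\delta M$ bits, and let $a(w)$ be the first $\delta M$ bits of $\tilde w$.

Fix vectors $v(r,u)\in\{\pm1\}^N$, for $r\in\mathbb Z_3$ and $u\in\mathbb F_2^U$, whose pairwise inner products are at most $N/K^4$ in absolute value. Random vectors work: by Hoeffding's inequality a pair fails with probability at most $2e^{-N/(2K^8)}\le2e^{-M}$, and $U\le4b$. We also use functions $f_i:\mathbb F_2^U\to\mathbb F_2^{3b}$ and offsets $\sigma_i\in\mathbb F_2^{\delta M}$. These are chosen in Section~\ref{sec:count}, separately for each level. The present section holds for any choice.

An edge $xy$ of $G_j$, with $x$ in the lower layer, gives an edge of $G_{j+1}$ from $(x,r)$ to $(y,r')$ for each value $r$ of the registers. We have $r'=r$ unless $x$ lies on a $j$-boundary, say layer $iW_j$. In that case the edge is a \emph{gate}. If its message is $(w,u)$, then $r'$ is obtained from $r$ as follows.
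\begin{enumerate}
\item For each clock $\nu$ in group $i\bmod R$, add the corresponding bit of $\tilde w$ to lamp number $\lfloor3z_\nu/R\rfloor$ of clock $\nu$ in buffer $\lfloor i/B\rfloor$. Then add $v(i\bmod3,u)$ to the vector of all clocks.
\item Add $f_i(u)$ to check cell $i$, and add $f_{i+3}(u)$ to check cell $i+3$.
\item Add $\hat w+\sigma_i$ to parity cell $i$, and add $a(w)$ to parity cell $i^*$.
\end{enumerate}
The map $r\mapsto r'$ is a bijection. Hence a walk in $G_j$ has a unique \emph{lift} to $G_{j+1}$ once the registers at its first vertex are given. Crossing a gate backwards applies the inverse map.

The edges of the $(j+1)$-window $I$ do not change buffer $I-1$. We define their message to be the content of this buffer. Thus, at every level $j\ge1$, the message is constant along any walk inside one window, and it can be read from any vertex of that walk.

Finally, a line of $G_{j+1}$ is any lift of a line of $G_j$ whose messages $(w_i,u_i)$, one for each $j$-window $i$, satisfy
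\begin{equation}\label{eq:parity}
\hat w_i=a(w_{i^*})+\sigma_i\qquad\text{for all }i~.
\end{equation}
The new registers have at most $N\log B+3M'+3U'$ bits. By \eqref{eq:small} and induction,
\begin{equation}\label{eq:size}
|V(G_j)|\le2^{4M_j}~.
\end{equation}

\subsection{Random Lines}

\begin{lemma}\label{lem:seed}
One can assign a \emph{seed} to each line of $G_j$ so that the following hold.
\begin{enumerate}
\item The seed and the data $w_i$ of all $j$-windows can be chosen freely, and together they specify a unique line.
\item The seed determines the tags, and $u_{i+3}=u_i$.
\item The seed and $w_{i-3},\dots,w_{i+3}$ (those that exist) determine the part of the line in $j$-window $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$ the seed is empty. Assume the claim for $j$. By \eqref{eq:parity}, a line of $G_{j+1}$ is a free choice of an old seed, of all the strings $\tilde w_i$, and of the registers in layer $0$.

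A clock is used for writing once every $R$ gates. Since the tags have period $3$, it advances by a fixed odd multiple of $R/3$ between uses. As $K$ is a power of $2$, its $K$ uses in a $(j+1)$-window hit each of its lamps once. Therefore:
\begin{itemize}
\item[$(\ast)$] In the $(j+1)$-window $I$, a line adds the $M'$ bits of its strings $\tilde w_i$ to distinct lamps of buffer $I$, in an order determined by the old seed and the initial clocks.
\end{itemize}
For $-2\le I\le L/W'$, let $w'_I$ be the data of buffer $I-1$ in layer $\max(I,0)W'$. Then $w'_{I+1}+w'_{I-2}$ is the rearranged string in $(\ast)$. Let the new seed consist of the old seed, the initial clocks and cells, and $w'_{-2},w'_{-1},w'_{L/W'}$. This proves the first item.

By \eqref{eq:parity}, a complete $(j+1)$-window adds zero to every parity cell. So the seed determines the clocks and cells on all $(j+1)$-boundaries. Between layers $IW'$ and $(I+3)W'$, each check cell of buffer $I-1$ receives a sum $f_i(u_{i-3})+f_i(u_i)=0$. This proves the second item.

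Given the seed, the strings $w'_{I-3},\dots,w'_{I+2}$ determine the registers in layer $IW'$. They also determine all $w_i$ in the $(j+1)$-windows $I-1,I,I+1$. The third item follows by induction.
\end{proof}

For a monotone path $S$ in $G_j$, let $\pi_j(S)=n_j\Pr[S\subseteq\ell]$, where $\ell$ is a uniformly random line of $G_j$. The next lemma says that short paths do not see the equations of higher levels.

\begin{lemma}\label{lem:hide}
The following hold for every $j$.
\begin{enumerate}
\item Let $S'$ be a lift of $S$ to $G_{j+1}$. Then $\pi_{j+1}(S')$ does not depend on the $f_i$, and it depends on $\sigma_i$ only if $S$ has an edge in the $(j+1)$-window $\lfloor i/B\rfloor$. If $|S|\le W_{j+1}/4$, then $\pi_{j+1}(S')=\pi_j(S)$.
\item The values $\pi_j(S)$ sum to $1$ over the monotone paths from a given vertex to a given layer.
\item If $S=S_1S_2$ is split on a $j$-boundary, then $\pi_j(S)=\pi_j(S_1)\pi_j(S_2)$.
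\end{enumerate}
\end{lemma}

\begin{proof}
Gates act bijectively. So the registers of a random line of $G_{j+1}$ in any fixed layer are uniform, and independent of its projection to $G_j$. Hence $\pi_{j+1}(S')=n_j\Pr[S\subseteq\ell\mid\eqref{eq:parity}]$.

The equations \eqref{eq:parity} couple the data in disjoint pairs $\{w_i,w_{i^*}\}$, and they leave each single $w_i$ uniform. By Lemma~\ref{lem:seed}, the event $S\subseteq\ell$ depends only on the seed and on an interval of the $w_i$, which extends three indices beyond the windows of $S$ on each side. So only the pairs contained in this interval matter. Such pairs lie in $(j+1)$-windows where $S$ has an edge, and there are none if $|S|\le W_{j+1}/4$. This proves the first item.

In particular $\pi_j(x)=1$ for every single vertex $x$, which gives the second item. Each equation defining the lines of $G_j$ involves a single $j$-window. So the lines through a vertex of a $j$-boundary form a product set, which gives the third item.
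\end{proof}

Write $\ell(s)$ for the vertex of $\ell$ in layer $s$.

\begin{lemma}\label{lem:spread}
Let $s<t$ be layers and $q=t-s$. Let $j$ be the largest index with $100W_j\le q$, or $0$ if there is none. A random line $\ell$ of $G_h$ satisfies, for all $x$ in layer $s$ and all $y$,
\[\Pr[\ell(t)=y\mid\ell(s)=x]\le2^{-A\theta_jq/256}~.\]
\end{lemma}

\begin{proof}
We have $j<h$ and $q<100W_{j+1}\le W_{j+2}/4$. By Lemma~\ref{lem:hide} it suffices to prove the bound in $G_{j+1}$. A random line there is given by independent uniform choices of a seed of $G_j$, the strings $\tilde w_i$, and the registers in layer $s$. By Lemma~\ref{lem:seed} and \eqref{eq:parity}, the vertex $\ell(s)$ depends on at most $14$ of the $\tilde w_i$, and on none if $j=0$.

Thus at least $q/(2W_j)$ complete $j$-windows between $s$ and $t$ have a string $\tilde w_i$ that does not affect $\ell(s)$. At least $q/(202W_j)$ of them lie in one $(j+1)$-window. Fix all choices except the strings $\tilde w_i$ of these windows. By $(\ast)$, their bits are added to distinct lamps, so $\ell(t)$ determines them. There are at least $(1-\delta)M_jq/(202W_j)\ge A\theta_jq/256$ such bits.
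\end{proof}

\section{Counting Short Walks}\label{sec:count}

\subsection{Signatures and Patterns}

Consider a walk in $G_j$. A \emph{$j$-step} is a subwalk that goes from one $j$-boundary to another and has no inner vertex on a $j$-boundary. It crosses one window and has one message. The \emph{signature} of the walk records its first and last vertices, the first $j$-boundary it visits (if any), and the window, direction and message of each of its steps, in order.

\begin{lemma}\label{lem:sig}
The signatures of two walks determine the signature of their concatenation. The signature of a walk in $G_j$, together with the first vertex of a lift to $G_{j+1}$, determines the signature of the lift. It also determines the registers at each visit to a $j$-boundary, as a function of the number of steps made so far.
\end{lemma}

\begin{proof}
For $j=0$ the signature is the walk itself, so let $j\ge1$. A concatenation has one additional step exactly when the last boundary of the first walk differs from the first boundary of the second. The message of that step is read from the common vertex.

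For the lift, cut the walk at all visits to $j$-boundaries. A piece that returns to the boundary where it began either crosses no gate, or crosses gates forwards and then backwards with the same message. So it leaves the registers unchanged. The effect of a step is determined by its record. The effect of the first or last piece is determined by its end layers and its message, which is read from the first or last vertex. The claims follow.
\end{proof}

A step is \emph{fresh} if it ends on a boundary that the walk has not visited before. Consecutive fresh steps have the same direction. A step is a \emph{repeat} if some earlier step, across a window with the same index modulo $3$, has the same tag.

\begin{definition}\label{def:good}
A step across window $i$ is \emph{good} if it is one of four consecutive fresh steps across the windows $i-2,i-1,i,i+1$, in this or the reverse order, and the last of the four is a repeat. If a walk in $G_j$ has $s$ steps, and its maximal runs of consecutive good steps have lengths $m_1,m_2,\dots$, its \emph{potential} is
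\[\Phi_j=\tau_js+b_j\sum_r(2m_r-1)~.\]
\end{definition}

The potential depends only on the signature. Removing one element from the set of good steps decreases $\sum_r(2m_r-1)$ by at least $1$ and at most $3$.

A \emph{ride} is a nonempty monotone path $S$ that has no inner vertex on an $i$-boundary for any $i\ge1$ with $|S|\le W_i/4$. Its \emph{weight} in $G_j$ is $D\pi_j(S)$. A \emph{$j$-route} is a walk in $G_j$ together with a partition into rides of length at most $W_{j+1}/4$.

\begin{definition}
A \emph{pattern} is obtained from a route by replacing some disjoint blocks of consecutive rides with their signatures. The route is said to \emph{match} the pattern. The weight $\wt(P)$ of a pattern is the product of the weights of its remaining rides. A \emph{cover} of a family $\F$ of routes is a set of patterns such that every member matches one of them. Let $\|\F\|$ be the least total weight of a cover of $\F$.
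\end{definition}

The weight will bound the probability that a pattern is realized by the sampled lines. By Lemma~\ref{lem:sig}, all routes matching a pattern have the same signature. So a pattern has well-defined endpoints, steps and potential. The rest of this section proves the following lemma.

\begin{lemma}[Growth Lemma]\label{lem:growth}
The functions $f_i$ and offsets $\sigma_i$ of all levels can be chosen so that the following holds. For every $j\le h$, $x\in V(G_j)$ and $T\le L$, the $j$-routes of length $T$ from $x$ have a cover $\mathcal C$ with
\[\sum_{P\in\mathcal C}\wt(P)\,2^{\Phi_j(P)}\le2^{\theta_jT+\Theta_j}~.\]
\end{lemma}

For $j=0$, let each route be its own pattern. There are at most $4^T$ choices of directions and partition points, so by Lemma~\ref{lem:hide} the total weight is at most $(4D)^T$. The claim follows since $\Phi_0\le(\tau_0+2b_0)T$ and $\lambda+2+\tau_0+2b_0\le\theta_0$.

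\subsection{Three Kinds of Blocks}

Assume that the Growth Lemma holds at level $j$. Choose the $f_i$ and $\sigma_i$ that define $G_{j+1}$ independently and uniformly at random.

Call a ride of $G_{j+1}$ \emph{short} if its length is at most $W'/4$, and \emph{long} otherwise. A route is short if all its rides are. Let $\F$ be a family of short routes of length $T\le L$ from a vertex $x$. We have two ways to cover it.
\begin{itemize}
\item[(A)] The projections of its members are $j$-routes. Take the cover $\mathcal C$ from the induction hypothesis, keep the patterns matched by these projections, and lift them from $x$. By Lemmas~\ref{lem:hide} and~\ref{lem:sig}, the lifts are well defined and have the same weights.
\item[(B)] Use one pattern of weight $1$ for each signature in $G_{j+1}$ that occurs in $\F$.
\end{itemize}
If (A) has weight at most $2^X$ and (B) has weight at most $2^Y$, then
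\begin{equation}\label{eq:mix}
\|\F\|\le2^{(1-\delta)X+\delta Y}~.
\end{equation}
The same bound holds for $\E\|\F\|$ if the bound on (A) holds in expectation. Let $\bar\tau=(1-\delta)B\tau$, so that
\[\tau'+100\lambda\le\bar\tau\le\Theta'/100~.\]

\begin{lemma}\label{lem:stub}
If the routes in $\F$ have no $(j+1)$-step, then $\|\F\|\le2^{\theta'T+b'}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:mix} with $X=\theta T+\Theta$ and, by \eqref{eq:size}, with $Y=5M'$.
\end{proof}

\begin{lemma}\label{lem:single}
If the routes in $\F$ begin and end on $(j+1)$-boundaries and have exactly one $(j+1)$-step, then $\|\F\|\le2^{\theta'T-\bar\tau+\lambda}$.
\end{lemma}

\begin{proof}
Suppose the projection of a route to $G_j$ has $B+e$ steps, of which $g$ are good. Put $\xi=e+g$. There are at most $2^\lambda$ values of $\xi$, so it suffices to fix $\xi$ and prove the bound $2^{\theta'T-\bar\tau}$. As $\Phi_j\ge B\tau+b\xi$, we may take
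\[X=\theta T+\Theta-B\tau-b\xi~.\]
We claim that we may take $Y=100\xi M+\Theta'/4$.

A signature in $G_{j+1}$ is determined here by the last vertex and one message, which take at most $6BM$ bits. This proves the claim if $\xi\ge B/10$. So assume that $\xi<B/10$, and in particular that there are fewer than $2B$ $j$-steps.

At least $B$ of the $j$-steps are fresh. So all but at most $4e+3$ of them are the last of four consecutive fresh steps. Each repeat in such a position yields a different good step. Hence there are at most $4\xi+3$ repeats. The other steps move the clocks by vectors $\pm v(r,u)$ with distinct pairs $(r,u)$. Let $S(t)\in\mathbb Z^N$ be the sum of these vectors over the first $t$ steps. Then
\[\|S(t)\|_2^2\le N\big(2B+4B^2/K^4\big)\le9NB^2/K^4~,\qquad\text{so}\qquad\|S(t)\|_1\le3NR/K~.\]
Let $\rho_\nu$ be the largest absolute displacement of clock $\nu$ after any number of steps. It is at most $4\xi+3+R+\sum_t|S_\nu(t)|$, where $t$ ranges over at most $2K$ multiples of $R$. Therefore
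\[\sum_\nu\rho_\nu\le N(4\xi+8R)~.\]
Within displacement $\rho_\nu$, clock $\nu$ can address at most $6\rho_\nu/R+2$ of its lamps. Given the numbers $\rho_\nu$, the changes to each buffer are thus confined to a known set of at most $24\xi M+50N$ lamps.

To specify a signature, we give the numbers $\rho_\nu$ and the final clocks in $3N\log B$ bits, and the last vertex of the projection in $4M$ bits. We then give these lamps and the tag, for each of the three final buffers and for the message. By \eqref{eq:small} the total is at most
\[3N\log B+4M+4(24\xi M+50N+U')\le100\xi M+\Theta'/4~,\]
which proves the claim.

\noindent{\bf Case 1:} $100\xi M\le\Theta'/4$. Since $T\ge W'$, cover (B) has weight at most $2^{\Theta'/2}\le2^{\theta'T-\bar\tau}$.

\noindent{\bf Case 2:} $100\xi M>\Theta'/4$. Then $\delta Y\le200\delta\xi M\le b\xi/4$. Also $\xi\ge2^{16}$, so $\Theta\le b\xi/4$. Hence
\[(1-\delta)X+\delta Y\le\theta'T-\bar\tau+\Theta-b\xi/2+\delta Y\le\theta'T-\bar\tau~,\]
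and \eqref{eq:mix} completes the proof.
\end{proof}

The last two lemmas hold for every choice of the $f_i$ and $\sigma_i$. The randomness is needed only for runs of good steps, which we treat next.

Fix $m$ consecutive $(j+1)$-windows $I_1,\dots,I_2$. Their \emph{own} variables are the $\sigma_i$ with $I_1B\le i<(I_2+1)B$ and the $f_i$ with $I_1B+3\le i<(I_2+1)B$. These are used only by gates inside the $m$ windows. The own parity and check cells are those with the same indices.

Consider short routes of length $T$ that go from a vertex $x$ at one end of this interval to the layer at its other end, and have exactly $m$ $(j+1)$-steps. For a window $I$ of the interval, let $t_I$ be the start of the first step that follows the step across $I$ and reads buffer $I$. That is the step across $I+1$ when moving forwards, and across $I-2$ when moving backwards. If the route has no such step, let $t_I$ be its end.

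Assign to each $I$ a \emph{target}. It is either a fixed tag, or the tag of a specified step of the route that reads buffer $I$ and precedes the step across $I$.

\begin{lemma}\label{lem:run}
Let $\F$ be the family of these routes in which, for every $I$, the own cells of window $I$ agree with its target at time $t_I$. Fix all variables except the own ones. Then
\[\E\|\F\|\le2^{\theta'T-m\bar\tau-(2m-1)b'}~.\]
\end{lemma}

\begin{proof}
Fix a pattern $P\in\mathcal C$ that visits the $(j+1)$-boundaries as required. By Lemma~\ref{lem:sig}, either all the short routes above $P$ meet their targets or none does. Say that $P$ has $mB+e$ $j$-steps. It crosses each of the $mB$ $j$-windows of the interval an odd number of times, so it crosses at most $e/2$ of them more than once. Call an own check cell $i$ \emph{broken} if the $j$-windows $i-3$ and $i$ are each crossed exactly once, with different tags. Let $\kappa$ be the number of broken cells.

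Reveal the own variables one $(j+1)$-window at a time, in the order of crossing. The variables of window $I$ affect only buffer $I$, and only through gates in windows $I-1$ and $I$. Every step that reads buffer $I$ and precedes the step across $I$ ends before these two windows are entered. So these variables affect neither the target of $I$ nor the conditions for earlier windows. Moreover, the route does not use these two windows after time $t_I$.

By time $t_I$, each parity cell $i$ of window $I$ has received $\sigma_i$ an odd number of times. Each broken cell $i$ has received $f_i(u)+f_i(u')$ with $u\ne u'$. These contributions are independent and uniform. Thus
\begin{equation}\label{eq:tax}
\Pr[P\text{ meets all targets}]\le2^{-mB\delta M-3b\kappa}~.
\end{equation}

Next, suppose that the own check cell $i$ is not broken and that the $j$-windows $i-3,\dots,i$ are each crossed once. The four steps across them are consecutive and fresh, and the last is a repeat. So the step across $i-1$ is good. This accounts for all but at most $3+2e+\kappa$ of the $mB$ windows, and such steps across adjacent windows are consecutive. As $\tau\ge6b$,
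\[\Phi_j(P)\ge\tau(mB+e)+b\big(2mB-1-3(3+2e+\kappa)\big)\ge mB(\tau+2b)-10b-3b\kappa~.\]
Combining this with \eqref{eq:tax}, cover (A) has expected weight at most $2^X$, where
\[X=\theta T+2\Theta-mB(\tau+2b+\delta M)~.\]

For cover (B), each $(j+1)$-step after the first two reads a buffer $I$ with $I_1<I\le I_2$ at time $t_I$. All cells of such a window are own cells, so the tag of the step equals the target. A signature is therefore determined by the last vertex, $m$ data strings and two tags. So we may take $Y=(m+5)M'$.

By \eqref{eq:scale}, the parity term of $X$ cancels the data term of $Y$ exactly:
\[(1-\delta)X+\delta Y\le\theta'T+2\Theta-m\bar\tau-2mb'-m\delta M'+(m+5)\delta M'~.\]
The lemma follows since $2\Theta+5\delta M'\le b'$.
\end{proof}

\subsection{Completing the Proof of the Growth Lemma}

\paragraph{Cutting a route into blocks.}
Take any $(j+1)$-route of length $T$ from $x$. In this subsection, ``step'' means $(j+1)$-step. Deleting the long rides leaves short routes, possibly empty, which we call \emph{pieces}. Call a good step \emph{kept} if it lies in a piece and is neither the first nor the last step of that piece.

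Cut each piece at the start of its first step and at the end of its last step. Also cut between any two consecutive steps that are not both kept. This cut is at the end of the earlier step if the later one is kept, and at the start of the later step otherwise. All these cuts are on $(j+1)$-boundaries, so none is inside a short ride. The route is now a sequence of \emph{blocks} of four kinds:
\begin{enumerate}
\item Long rides.
\item Short routes without steps, at most two per piece.
\item Short routes with one step, as in Lemma~\ref{lem:single}.
\item \emph{Runs}. A run contains a maximal sequence of kept steps. It extends from the end of the preceding step to the start of the following step.
\end{enumerate}

Every run satisfies the conditions of Lemma~\ref{lem:run}. Indeed, let $I$ be one of its windows. The last of the four steps in Definition~\ref{def:good} reads buffer $I$. It repeats the tag of a step that precedes the step across $I$, and we take this tag as the target. If that last step is outside the run, it starts at the end of the run, except when the run moves backwards and $I=I_1$. In the exceptional case, the walk in between stays in windows $I_1-1$ and $I_1-2$, whose gates change no own cell of window $I_1$.

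The \emph{type} of the route lists the kind, length and last layer of each block. For each kept step, it also lists the index of the step that provides the target. There are at most $2^{3\lambda}$ options per block and $2^\lambda$ per kept step. So, writing $r$ and $m$ for the numbers of blocks and kept steps of a type,
\begin{equation}\label{eq:types}
\sum_{\text{types}}2^{-(4r+m)\lambda}\le1~.
\end{equation}

\paragraph{Covering the routes of one type.}
The step preceding a run is fresh and has the direction of the run. So a route uses no edge in the windows of a run before that run begins.

Fix a type and build patterns from left to right. A partial pattern determines where the next block starts, and the tags of all steps so far. Consider the family of candidates for the next block that have the prescribed kind, length and last layer, and that avoid the windows of all later runs. For a run, we also impose the conditions of Lemma~\ref{lem:run} with the targets named by the type. (The family is empty if the type does not name valid targets.) Extend the partial pattern by each pattern in a minimum cover of this family, breaking ties by a fixed rule. The resulting patterns cover all routes of the type.

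The partial patterns preceding a run do not depend on its own variables. By Lemma~\ref{lem:hide}, neither do their weights. So we may take expectations one block at a time, from the last to the first. The expected total weight is at most the product of the bounds in Lemmas~\ref{lem:stub}--\ref{lem:run}, with a factor $D$ for each long ride.

\paragraph{Charging the potential.}
Discard the patterns that are not matched by a route of the type. A long ride of length $q$ shares an edge with at most $q/W'+2\le9q/W'$ steps. Hence the potential of a remaining pattern is at most the sum of the following terms:
\begin{itemize}
\item $\tau'$ for each block of the third kind,
\item $m\tau'+(2m-1)b'$ for each run of $m$ steps,
\item $9(q/W')(\tau'+3b')$ for each long ride of length $q$,
\item $6b'$ for each piece, to account for its first and last steps.
\end{itemize}
Add these terms to the exponents of the weight bounds, together with $4\lambda$ per block and $\lambda$ per kept step. Since $\bar\tau\ge\tau'+100\lambda$, a block of the third or fourth kind contributes at most $\theta'$ times its length. A block of the second kind exceeds this by at most $2b'$. So each piece exceeds $\theta'$ times its length by at most $10b'$. A long ride, together with the excess of the piece following it, contributes at most
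\[5\lambda+9(q/W')(\tau'+3b')+10b'\le(q/W')(9\tau'+71b')\le\theta'q~.\]
Only the excess of the first piece remains. Let $Z(x,T)$ be the minimum of $\sum_P\wt(P)2^{\Phi_{j+1}(P)}$ over covers of all $(j+1)$-routes of length $T$ from $x$. Summing over types with \eqref{eq:types} gives
\[\E\,Z(x,T)\le2^{\theta'T+10b'}~.\]

\paragraph{Fixing the random choices.}
Adding a fixed string to each of the three buffers, at all vertices, is an automorphism of $G_{j+1}$. It preserves lines, weights and repeats. So $Z(x,T)$ does not depend on the buffers of $x$, and only $2^{4M}B^N2^\lambda\le2^{b'}$ pairs $(x,T)$ need to be considered. For some choice of the $f_i$ and $\sigma_i$, the sum of $Z(x,T)2^{-\theta'T}$ over these pairs is at most $2^{11b'}\le2^{\Theta'}$. This completes the induction, and proves Lemma~\ref{lem:growth}.\qed

\section{Lower Bound Proof}\label{sec:lower}

Fix the tower given by the Growth Lemma, and let $p=\lfloor L/(16\alpha)\rfloor$.

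\begin{lemma}\label{lem:paths}
The graph $G_h$ contains a set $\mathcal Q$ of at least $n_hD/4$ monotone paths from layer $0$ to layer $p$ with the following property. For every $Q\in\mathcal Q$ and $0\le s<t\le p$, every walk from $Q(s)$ to $Q(t)$ in the union of the other paths is longer than $4\alpha(t-s)$.
\end{lemma}

\begin{proof}
Sample $n_hD/2$ independent random lines. Fix one of them, $\ell$, and fix $s<t\le p$. Let $q=t-s$ and $q\le T\le4\alpha q$. We bound the probability that the distance from $\ell(s)$ to $\ell(t)$ in the union of the other lines equals $T$.

Among the shortest walks between these vertices, take one made of the fewest \emph{segments}, where a segment is a monotone subpath of a sampled line. Monotone paths are shortest paths, so the segments belong to distinct samples.

Each segment $S$ consists of at most two rides. To see this, take the least $a\ge1$ with $|S|\le W_a/4$. Then $a\le h$, and $S$ has at most one inner vertex on an $a$-boundary. If it has none, it is a ride. Otherwise split it there into $S_1$ and $S_2$. Both are rides, because their common end lies on a boundary of every level up to $a$. Applying Lemma~\ref{lem:hide} to the projections in $G_a$ gives
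\begin{equation}\label{eq:split}
\pi_h(S)=\pi_h(S_1)\pi_h(S_2)~.
\end{equation}

Condition on $\ell(s)$. Let $i\ge0$ be the least index with $T\le W_{i+1}/4$, so that $i<h$ and $T\ge W_i/4$. Our walk projects to an $i$-route. Lift the cover of Lemma~\ref{lem:growth} from $G_i$ to $G_h$, starting at $\ell(s)$. The weights do not change, and their sum is at most $2^{\theta_iT+\Theta_i}\le2^{5\theta_iT}$.

Suppose that our walk matches a pattern $P$ with $r$ rides. These rides lie on distinct samples, except that two consecutive ones may be the halves of one segment. There are at most $2^r$ ways to pair them in this way. A path $S$ lies on at most $(D/2)\pi_h(S)$ other samples in expectation. So by \eqref{eq:split} and a union bound over distinct samples, each pairing is realized with probability at most $2^{-r}\wt(P)$. These events are independent of $\ell$.

In addition, $\ell(t)$ must be the last vertex of $P$. The index $j$ of Lemma~\ref{lem:spread} satisfies $j\le i$, so $\theta_i\le\theta_j$. Summing over the patterns, the probability in question is at most
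\[2^{5\theta_iT}\cdot2^{-A\theta_jq/256}\le2^{(20\alpha-A/256)\theta_jq}\le2^{-\Theta_j}\le2^{-4\lambda}~.\]
There are at most $2^{3\lambda}$ triples $(s,t,T)$. So each sample has a forbidden walk with probability at most $1/2$. Fix an outcome in which at least half of the samples have none, and keep the first $p$ edges of each of these.
\end{proof}

We can now prove the main theorem. As in \cite{KP22}, the hopset case is handled by replacing hopset edges with shortest paths.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For every $\alpha\ge2$ there is $k_0$ such that, whenever $k_0\le k\le\log n$, there is an unweighted $n$-vertex graph on which every $(\alpha,\beta)$-hopset, $(\alpha,\beta)$-emulator and $(\alpha,\beta)$-spanner with at most $n^{1+1/k}\log^{10}n$ edges satisfies
\[\beta\ge k^{1+c/(\alpha\log\alpha)}~.\]
\end{theorem}

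\begin{proof}
Let $\zeta=n^{(\log k)/k}$. Then $\zeta\ge n^{1/k}$. Also $\zeta\ge\log n\ge k$, since $(\log x)/x$ decreases for $x\ge3$. Set $\lambda=\lceil20\log\zeta\rceil$, and let $h$ be the largest integer with $4M_h\le\log n$. Writing $B_*=(1-\delta)B$, this choice gives
\[\frac{k}{2^{31}AB\log k}\le B_*^h\le k~.\]
So for large $k$ we have $h\ge1$, $L=B^h\le k^2$ and $\lambda\ge\log(2L)$, as required. Since $\ln B-\ln B_*\ge\delta$, we also have $L\ge(B_*^h)^{1+\delta/\ln B}$. Here $\delta/\ln B\ge2c/(\alpha\log\alpha)$ for an absolute constant $c>0$. Hence for large $k$,
\[p\ge2k^{1+c/(\alpha\log\alpha)}~.\]

Consider the graph on $V(G_h)$ formed by the paths of Lemma~\ref{lem:paths}. By the case $t=s+1$ of that lemma, it is simple and the paths are edge-disjoint. By \eqref{eq:size} it has $(L+1)n_h\le n$ vertices. Let $G$ consist of as many disjoint copies of it as fit in $n$ vertices, padded with isolated vertices. It contains at least $nD/(16L)$ designated paths.

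A walk between the ends of a designated path $Q$ that misses $r$ edges of $Q$ has length at least $4\alpha r$. Indeed, each maximal subwalk without edges of $Q$ joins two vertices of $Q$. It is at least $4\alpha$ times longer than the subpath of $Q$ between them, and these subpaths contain all the missed edges.

Let $H$ be a hopset or an emulator of the stated size, so that $|H|\le n\zeta^{11}$. For each edge of $H$ of weight at most $2\alpha p$, mark the edges of a shortest path in $G$ between its ends. At most $Ln\zeta^{11}$ edges are marked. This is less than $nD/(16L)$, because $D\ge\zeta^{20}$ and $L\le\zeta^2$. So some designated path $Q$ has no marked edge. Its ends are at distance $p$.

If $H$ is an emulator and $\beta\le p$, these ends are joined in $H$ by a path of weight at most $2\alpha p$. Expanding its edges into marked paths gives a walk of length at most $2\alpha p$ that misses all $p$ edges of $Q$. This is impossible. The same argument covers spanners.

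If $H$ is a hopset, these ends are joined in $G\cup H$ by a path of weight at most $\alpha p$ with at most $\beta$ edges. After its hopset edges are expanded, it misses at most $p/4$ edges of $Q$. The other edges of $Q$ are unmarked, so each of them is a separate hop. Hence $\beta\ge3p/4$.
\end{proof}

\begin{remark}
The bound applies to arbitrary encodings of distances. Keep any subset of the designated paths. The ends of a kept path are at distance $p$, and those of a deleted path are at distance more than $4\alpha p$. So estimates between $d_G$ and $\alpha d_G+p$ reveal the subset, and storing them takes more than $n^{1+1/k}\log^{10}n$ bits in the worst case.
\end{remark}

\section{A Nearly Matching Construction of Hopsets and Spanners}\label{sec:upper}

Fix an integer $2\le k\le\log n$ and a real $1\le t\le k$. Let $\gamma=k^{\log(2+8/t)}$. The next lemma uses the hierarchy of \cite{CL26}, with radii that grow by a factor of about $2+8/t$.

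\begin{lemma}\label{lem:jump}
Let $(X,d)$ be a metric space with at most $n$ points, and let $\rho>0$. There are a set $H$ of $O(|X|n^{1/k}\log k)$ edges and radii $0\le r(u)\le2\rho\gamma$ such that, whenever $d(u,u')\le\rho+4r(u)/t$,
\[d^{(3)}_H(u,u')\le3d(u,u')+4r(u)~.\]
\end{lemma}

\begin{proof}
Let $F=\lfloor\log k\rfloor+1$ and $D_j=n^{(2^j-1)/k}$, so that $D_0=1$ and $D_F\ge n$. Let $r_0=0$ and $r_{j+1}=2r_j+2(\rho+4r_j/t)$. For $j<F$ we have $r_j\le2\rho(2+8/t)^j\le2\rho\gamma$.

Start with $X_F=X$. For $j=F-1,\dots,0$, form $C_j$ by sampling each point of $X_{j+1}$ independently with probability $1/D_j$, and let $X_j=\{u\in X_{j+1}:d(u,C_j)>r_j\}$. Join every point of $X$ to a nearest point of each nonempty $C_j$. Also join any two points of $C_j$ at distance at most $r_{j+1}$.

The expected number of pairs in $X_j$ at distance at most $r_j$ is at most $|X|D_j$. This is clear for $j=F$. For $j<F$, a point with $m$ points of $X_{j+1}$ within distance $r_j$ survives with probability $(1-1/D_j)^m$, and $m(1-1/D_j)^m\le D_j$. So the expected number of edges inside $C_j$ is at most $|X|D_{j+1}/D_j^2=|X|n^{1/k}$. This proves the size bound.

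Since $C_0=X_1$, each $u$ has an index $j$ with $d(u,C_j)\le r_j$. Put $r(u)=r_j$. Let $a,a'$ be the points of $C_j$ to which $u,u'$ were joined. Then $d(u',a')\le r_j+d(u,u')$ and $d(a,a')\le2r_j+2d(u,u')\le r_{j+1}$. So $u,a,a',u'$ is a walk in $H$ of the required weight.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $k,t,\gamma$ be as above.
\begin{enumerate}
\item Every unweighted $n$-vertex graph has a $(3+t,8\gamma)$-emulator of size $O(n^{1+1/k}\log k)$, and a $(3+t,8\gamma)$-spanner of size $O(\gamma n^{1+1/k}\log k)$.
\item Every $n$-vertex graph with positive weights has a $(3+2t,O(\gamma/t))$-hopset of size $O(n^{1+1/k}\log k\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first item, apply Lemma~\ref{lem:jump} with $\rho=1$ to each connected component. Follow a shortest path, jumping from the current vertex $u$ by $\lfloor1+4r(u)/t\rfloor>4r(u)/t$ edges, or to the end if it is closer. Each full jump has stretch at most $3+t$. The last jump costs at most $3$ times its length plus $8\gamma$. All edges used have weight $O(\gamma)$. Replacing the edges of such weight by shortest paths gives the spanner.

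For the second item we treat each scale $\Delta=2^i$, $i\in\mathbb Z$, separately. We avoid dependence on the aspect ratio by the contraction method of \cite{KS97,EN16}. Let $\rho=t\Delta/(9\gamma)<\Delta$. The \emph{clusters} of this scale are the components formed by the edges of weight at most $\rho/(16n)$. They have diameter at most $\rho/16$. Represent each cluster by its first vertex in a fixed random order. The clusters of a vertex are nested, so it has $O(\log n)$ distinct representatives in expectation. Join it to all of them.

Let $X_\Delta$ be the set of representatives of clusters that have an outgoing edge of weight less than $2\Delta$. Add the edges of Lemma~\ref{lem:jump} for $X_\Delta$ and $\rho$, in each connected component. Such a cluster is merged into a larger one within $O(\log n)$ scales, and there are fewer than $2n$ distinct clusters. So $\sum_\Delta|X_\Delta|=O(n\log n)$, which gives the size bound.

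Consider a shortest path of weight in $[\Delta,2\Delta)$. It is not contained in one cluster, so each vertex $y$ on it has its representative $\bar y$ in $X_\Delta$. From the current vertex $y$, put $r=r(\bar y)$, and let $y'$ be the last vertex of the path with $d_G(y,y')\le7\rho/8+4r/t$. Going through $\bar y$ and $\bar y'$, we reach $y'$ in five hops of total weight at most $3d_G(y,y')+\rho/2+4r$. If $y'$ is not the end, we take the next edge of the path and repeat.

Every round except the last advances by more than $7\rho/8+4r/t$, so it has stretch at most $3+t$. The last round has an additional error of at most $\rho/2+8\rho\gamma\le t\Delta$. Thus the stretch is at most $3+2t$. There are $O(\Delta/\rho)=O(\gamma/t)$ rounds, each with at most six hops.
\end{proof}

For fixed $\alpha\ge5$ and large $k$, take $t=(\alpha-3)/2$. Then $\gamma\le k^{1+12/(\alpha-3)}$, and all three sizes are below $n^{1+1/k}\log^{10}n$. Together with Theorem~\ref{thm:lower}, this gives the bounds in Table~\ref{table}.

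\end{document}
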